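\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\pout}{\psi_{\mathrm{out}}}
\newcommand{\pouth}{\widehat{\psi}_{\mathrm{out}}}
\newenvironment{pf}{\noindent\textit{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{A Short Proof of the Flux-Across-Surfaces Theorem\\ for a Dirac Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Dirac particle in a static potential, the time-integrated flux through a piece of a large sphere converges to the probability that the outgoing momentum points towards that piece. So does the integral of the absolute value of the flux. We give an elementary proof of this theorem of D\"urr and Pickl, under weaker hypotheses. It uses neither generalized eigenfunctions nor a stationary phase expansion. The free particle is treated by Plancherel's theorem in time, and the potential is removed by Cook's estimate.
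\end{abstract}

\section{Introduction}

A detector registers a scattered particle at some place on a distant surface, whereas scattering theory predicts a distribution of momenta. The flux-across-surfaces theorem, proposed by Combes, Newton and Shtokhamer \cite{CNS}, connects the two.

For the Schr\"odinger equation the free case was proved in \cite{DDGZ} and simplified in \cite{DT}. Potentials were treated in \cite{AZ,AP} for states with an energy cutoff, and in \cite{TDM,DAP,DMP} without cutoff by eigenfunction expansions. A version for the signed flux alone is in \cite{Nagao}. (Our description of \cite{AZ,AP,Nagao} follows \cite{DAP,DMP}.) Detector models leading to the same distribution are studied in \cite{KT}. For the Dirac equation with potential the theorem is due to D\"urr and Pickl \cite{DP}, and we know of no other proof.

With $c=\hbar=1$ and mass $m>0$, the Dirac equation on $L^2(\R^3;\mathbb{C}^4)$ is
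$$
i\partial_t\psi_t=H\psi_t,\qquad H=H_0+V,\qquad H_0=-i\bal\cdot\nabla+\beta m .
$$
Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian matrices with square $1$. We write $|\cdot|$ for the norm of a vector, spinor or matrix, $\langle\cdot,\cdot\rangle$ for the inner product of $\mathbb{C}^4$, and $\|\cdot\|$ for the norm of $L^2(\R^3)$. We put $x=|\bx|$, $k=|\bk|$, $\langle x\rangle=\sqrt{1+x^2}$ and $E=\sqrt{k^2+m^2}$. The potential $V(\bx)$ is a Hermitian matrix satisfying
\begin{equation}\label{pot}
\text{\bf Condition A$_0$}\qquad\qquad |V|\in L^\infty(\R^3),\qquad \langle x\rangle^2|V|\in L^2(\R^3).
\end{equation}
This includes the potentials of \cite[Condition A]{DP}, which are the smooth $V=A_0+\mathbf{A}\cdot\bal$ with $|V(\bx)|\le M\langle x\rangle^{-4-\xi}$ for some $\xi>0$.\footnote{In the arXiv text of \cite{DP} the sign of this exponent is misprinted.} Both $H$ and $H_0$ are self-adjoint on the Sobolev space $W^{1,2}$.

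The flux is
$$
\bj(\bx,t)=\bJ(\psi_t(\bx)),\qquad\text{where}\quad \bJ(z):=\langle z,\bal z\rangle\in\R^3 .
$$
Since $\bal\cdot\mathbf{e}$ is unitary for each unit vector $\mathbf{e}$,
\begin{equation}\label{lip}
|\bJ(z)-\bJ(z')|\le|z-z'|\,(|z|+|z'|).
\end{equation}

Let $\widehat h(\bk)=(2\pi)^{-3/2}\int e^{-i\bk\cdot\bx}h(\bx)\,d^3x$. The positive energy subspace $\mathcal{H}_+$ of $H_0$ consists of the $h$ with
\begin{equation}\label{pos}
(\bal\cdot\bk+\beta m)\,\widehat h(\bk)=E\,\widehat h(\bk).
\end{equation}
On $\mathcal{H}_+$ the wave operator $\Omega_+=\lim_{t\to\infty}e^{iHt}e^{-iH_0t}$ exists as a strong limit. This is assumed in \cite{DP}, and it is also a by-product of Section \ref{seccook}. By its definition $\Omega_+$ is an isometry with $e^{-iHt}\Omega_+=\Omega_+e^{-iH_0t}$. Hence $H\Omega_+h=\Omega_+H_0h$ for $h\in\mathcal{H}_+\cap W^{1,2}$. A \emph{scattering state} is a vector $\psi=\Omega_+\pout$ with $\pout\in\mathcal{H}_+$.

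Let $\mathcal{G}_0$ be the set of $f\in C^1(\R^3\setminus\{0\};\mathbb{C}^4)$ which are twice differentiable in the radial variable $k$ and satisfy, for some $M$,
\begin{equation}\label{G}
|f(\bk)|+|\nabla f(\bk)|+|\partial_k^2f(\bk)|\le M\langle k\rangle^{-5}.
\end{equation}
The class $\mathcal{G}$ of \cite{DP} requires, among other things, such a bound for every power of $\langle k\rangle$. Thus $\mathcal{G}\subset\mathcal{G}_0$.

Section 2 states the theorem. Section 3 proves it, first for $V=0$ and then in general. Three short computations are in the Appendix.

The proof in \cite{DP} rests on two long lemmas. One is a stationary phase estimate, uniform over a family of phases which are singular at $\bk=0$. The other constructs the generalized eigenfunctions of $H$, bounds their derivatives in $\bk$ and proves an expansion theorem. We need neither, and we use no resolvent estimate and no asymptotic completeness. Two observations replace them. First, one integration by parts shows that the spinor on a distant sphere lies asymptotically in a subspace on which the flux points exactly outwards. Second, the difference between the interacting and the free wave is square integrable over future space-time, together with its gradient, and so it disappears on distant spheres.

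The tools themselves are classical. Plancherel's theorem in time underlies Kato's theory of smooth operators \cite{Kato}, which was brought to this problem in \cite{AZ,AP}; these are the earlier proofs closest in spirit to ours. The decomposition into outgoing and incoming spherical waves is standard, see e.g.\ \cite{AH}. So are Cook's method \cite{Cook}, time-dependent momentum cutoffs and the trace inequality. The reduction to the free case is also the plan of \cite{TDM,DP}, and the spinor identity (\ref{radial}) appears in \cite{DP}.

\section{The Theorem}

We write $\bn$ for a point of the unit sphere $S^2$ and $d\Omega$ for the solid angle.

\begin{thm}\label{main}
Let $V$ satisfy (\ref{pot}). Let $\psi=\Omega_+\pout$ be a scattering state with $\pouth\in\mathcal{G}_0$, and let $\psi_t=e^{-iHt}\psi$. Then for every measurable $S\subset S^2$ and every $t_i\in\R$,
\begin{align}
\lim_{R\to\infty}\int_S\int_{t_i}^\infty|\bj(R\bn,t)|\,dt\,R^2d\Omega
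&=\lim_{R\to\infty}\int_S\int_{t_i}^\infty\bj(R\bn,t)\cdot\bn\,dt\,R^2d\Omega\nonumber\\
&=\int_S\int_0^\infty|\pouth(k\bn)|^2\,k^2dk\,d\Omega .\label{fas}
\end{align}
\end{thm}

As $\psi_t\in W^{1,2}$, its values on a sphere are defined as a trace. For smooth $V$ they are ordinary pointwise values. Indeed, $H\psi_t\in W^{1,2}$ because $E^2\pouth\in L^2$. Hence $H_0\psi_t\in W^{1,2}_{\rm loc}$, so $\psi_t$ lies in $W^{2,2}_{\rm loc}$ and is continuous.

Theorem \ref{main} therefore contains the main theorem of D\"urr and Pickl \cite[Theorem 2.1]{DP}. There is no energy cutoff, and the threshold $m$ may be an eigenvalue or a resonance of $H$. The description of $\mathcal{G}$ in terms of $\psi$ and the covariant formulation in \cite{DP} are separate statements, which we do not treat.

\section{The proof}

Throughout,
$$
f:=\pouth,\qquad\phi_t:=e^{-iH_0t}\pout,\qquad I:=[t_i,\infty).
$$
For a spinor valued function $a(t,\bn)$ we set
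$$
\|a\|_I^2:=\int_{S^2}\int_I|a(t,\bn)|^2\,dt\,d\Omega ,
$$
and we define $\|a\|_\R$ in the same way. Constants $C$ do not depend on $R$, $t$, $\bx$, $\bk$, $\bn$, or on the cutoff parameter $\delta$ used below.

\subsection{Heuristics}

The flux is quadratic in the wave function and contains no derivatives. It is therefore enough to know $R\psi_t(R\bn)$ up to an error which is small in $\|\cdot\|_I$. No pointwise asymptotics are needed.

Far out along the ray through $\bn$ we expect a one-dimensional packet of waves $e^{i(kR-Et)}$. The component of energy $E$ has velocity $k/E$ and arrives at time $t\approx RE/k$. The ratio $t/R$ should thus determine the momentum of the wave, and with it the subspace of $\mathbb{C}^4$ in which the spinor lies. We first prove this for the one-dimensional packet. We then show that the packet approximates the free wave, and that the free wave approximates the interacting one.

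\subsection{The radial wave}

Regard $k=\sqrt{E^2-m^2}$ as a function of $E>m$, and put $\tau:=dk/dE=E/k>1$. For real $R$ of either sign define
\begin{equation}\label{u}
u_R(t,\bn):=\frac1{\sqrt{2\pi}}\int_m^\infty e^{i(kR-Et)}g(E,\bn)\,dE,\qquad g(E,\bn):=Ef(k\bn).
\end{equation}
By Plancherel's theorem, $\|u_R\|_\R$ equals the norm of $g$ in $L^2(dE\,d\Omega)$. It is finite by (\ref{G}) and independent of $R$.

Define orthogonal projections on $\mathbb{C}^4$ by
$$
P(s,\bn):=\tfrac12\Big(1+s^{-1}\bal\cdot\bn+\sqrt{1-s^{-2}}\,\beta\Big)\quad\text{for }s>1,
$$
and $P(s,\bn):=0$ for $s\le1$. The positive energy condition (\ref{pos}) says that
\begin{equation}\label{Pg}
P(\tau,\bn)\,g(E,\bn)=g(E,\bn).
\end{equation}
On the range of $P(s,\bn)$ the flux points along $\bn$ (see Appendix \ref{app2}): for $s>1$,
\begin{equation}\label{radial}
P(s,\bn)z=z\quad\Longrightarrow\quad\bJ(z)=s^{-1}|z|^2\,\bn .
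\end{equation}

\begin{lem}\label{arrival}
Let $z_R(t,\bn):=P(t/R,\bn)\,u_R(t,\bn)$. Then $\|u_R-z_R\|_\R\to0$ as $|R|\to\infty$.
\end{lem}

The proof is one integration by parts and is given in Appendix \ref{app1}.

\subsection{The free particle on a distant sphere}

\begin{lem}\label{free}
$\|iR\phi_t(R\bn)-u_R\|_I\to0$ as $R\to+\infty$.
\end{lem}

\begin{pf}
Use polar coordinates with axis $\bn$. Let $F(k,\vartheta)$ be the mean of $f$ over the circle with $|\bk|=k$ and polar angle $\vartheta$. Then $F(k,0)=f(k\bn)$, $F(k,\pi)=f(-k\bn)$, and $|\partial_\vartheta F|\le Mk\langle k\rangle^{-5}$ by (\ref{G}). Since $k\,dk=E\,dE$,
$$
iR\phi_t(R\bn)=\frac1{\sqrt{2\pi}}\int_m^\infty e^{-iEt}E\int_0^\pi ikR\sin\vartheta\;e^{ikR\cos\vartheta}F(k,\vartheta)\,d\vartheta\,dE .
$$
Integration by parts in $\vartheta$ gives
\begin{equation}\label{split}
iR\phi_t(R\bn)=u_R(t,\bn)-u_{-R}(t,-\bn)+\frac1{\sqrt{2\pi}}\int_m^\infty e^{-iEt}r_R(E,\bn)\,dE,
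\end{equation}
where
$$
r_R(E,\bn):=E\int_0^\pi e^{ikR\cos\vartheta}\,\partial_\vartheta F(k,\vartheta)\,d\vartheta .
$$
For fixed $E>m$ and $\bn$, the Riemann--Lebesgue lemma in the variable $\cos\vartheta$ gives $r_R\to0$. Moreover $|r_R|\le\pi MEk\langle k\rangle^{-5}$, which lies in $L^2(dE\,d\Omega)$. By dominated convergence and Plancherel's theorem, the last term of (\ref{split}) tends to zero in $\|\cdot\|_\R$.

It remains to discard the incoming wave $u_{-R}$. If $R>|t_i|$ and $t\in I$, then $t/(-R)<1$, so $z_{-R}(t,\cdot)=0$. Hence $\|u_{-R}\|_I\le\|u_{-R}-z_{-R}\|_\R$, which tends to zero by Lemma \ref{arrival}.
\end{pf}

\subsection{Flux across surfaces without potential}

\begin{lem}\label{flux}
Suppose that $\|a_R-u_R\|_I\to0$ as $R\to+\infty$. Then
$$
\int_S\int_I|\bJ(a_R)|\,dt\,d\Omega\qquad\text{and}\qquad\int_S\int_I\bJ(a_R)\cdot\bn\,dt\,d\Omega
$$
both converge to $\int_S\int_0^\infty|f(k\bn)|^2k^2dk\,d\Omega$.
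\end{lem}

\begin{pf}
Extend $a_R$ by zero to $t<t_i$. For $R>|t_i|$ the function $z_R$ vanishes there too. So by Lemma \ref{arrival} both $\|a_R-z_R\|_\R$ and $\|u_R-z_R\|_\R$ tend to zero, and the norms of $a_R,z_R,u_R$ stay bounded. By (\ref{lip}) and the Cauchy--Schwarz inequality, $\bJ(a_R)$, $\bJ(z_R)$ and $\bJ(u_R)$ differ by $o(1)$ in $L^1(\R\times S^2)$.

By (\ref{radial}) we have $|\bJ(z_R)|=\bJ(z_R)\cdot\bn$ everywhere. Therefore both $|\bJ(a_R)|$ and $\bJ(a_R)\cdot\bn$ differ from $\bJ(u_R)\cdot\bn$ by $o(1)$ in $L^1(\R\times S^2)$. Finally, Plancherel's theorem, (\ref{Pg}) and (\ref{radial}) give, for every $R$ and $\bn$,
$$
\int_\R\bJ(u_R)\cdot\bn\,dt=\int_m^\infty\bJ(g)\cdot\bn\,dE=\int_m^\infty\frac kE\,E^2|f(k\bn)|^2dE=\int_0^\infty|f(k\bn)|^2k^2dk .
$$
Integrating over $S$ finishes the proof.
\end{pf}

Lemmas \ref{free} and \ref{flux}, with $a_R=iR\phi_t(R\bn)$, prove the theorem for $V=0$.

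\subsection{Flux across surfaces with potential}

\subsubsection{The rate of approach to the free wave}\label{seccook}

A free wave decays locally like $t^{-3/2}$, so a direct use of Cook's method bounds $\|\psi_t-\phi_t\|$ by $Ct^{-1/2}$. This just fails to be square integrable. We do better by applying Cook's method only to momenta above $t^{-2/5}$, and using the isometry of $\Omega_+$ for the rest.

\begin{lem}\label{cook}
The difference $w_t:=\psi_t-\phi_t$ is bounded in $W^{1,2}$ for $t\in\R$, and
$$
\|w_t\|+\|\nabla w_t\|\le Ct^{-3/5}\qquad\text{for }t\ge1 .
$$
\end{lem}

\begin{pf}
Consider any $h\in\mathcal{H}_+$ with
\begin{equation}\label{hbound}
|\partial_k^j\widehat h(\bk)|\le C\langle k\rangle^{-4},\qquad j=0,1,2 .
\end{equation}
Fix a smooth $\chi$ with $0\le\chi\le1$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $0<\delta\le1$ let $h^\delta$ have Fourier transform $\chi(k/\delta)\widehat h(\bk)$. Write $h_t=e^{-iH_0t}h$ and $h_t^\delta=e^{-iH_0t}h^\delta$. Since $\widehat h$ is bounded,
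\begin{equation}\label{low}
\|h_t-h_t^\delta\|\le C\delta^{3/2}.
\end{equation}
Two integrations by parts in $k$ (see Appendix \ref{app3}) give
\begin{equation}\label{high}
|h_t^\delta(\bx)|\le\frac{C\langle x\rangle^2}{\delta\,t^2}\qquad(t>0).
\end{equation}
Hence $\|Vh_t^\delta\|\le C\delta^{-1}t^{-2}$ by (\ref{pot}). The derivative of $e^{iHs}e^{-iH_0s}h_t^\delta$ with respect to $s$ is $ie^{iHs}Vh_{t+s}^\delta$, whose norm is thus integrable. So the limit defining $\Omega_+h_t^\delta$ exists,\footnote{As $h$ and $\delta$ vary, these vectors are dense in $\mathcal{H}_+$. This proves the existence of $\Omega_+$.} and
$$
\|(\Omega_+-1)h_t^\delta\|\le\int_t^\infty\|Vh_s^\delta\|\,ds\le\frac C{\delta\,t}.
$$
The operators $\Omega_+-1$ and $V$ are bounded. Using (\ref{low}) and choosing $\delta=t^{-2/5}$, we get for $t\ge1$
\begin{equation}\label{rate}
\|(\Omega_+-1)h_t\|+\|Vh_t\|\le C\Big(\delta^{3/2}+\frac1{\delta\,t}\Big)=2Ct^{-3/5}.
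\end{equation}

By (\ref{G}), both $h=\pout$ and $h=H_0\pout$ satisfy (\ref{hbound}), their Fourier transforms being $f$ and $Ef$. The intertwining relation gives
$$
w_t=(\Omega_+-1)\phi_t,\qquad H_0w_t=(\Omega_+-1)H_0\phi_t-V\phi_t-Vw_t .
$$
Each term on the right is bounded and continuous in $t$ with values in $L^2$, and is $O(t^{-3/5})$ by (\ref{rate}). Since $\|H_0w_t\|^2=\|\nabla w_t\|^2+m^2\|w_t\|^2$, the lemma follows.
\end{pf}

\subsubsection{Proof of Theorem \ref{main}}

For a smooth $w$ of compact support,
$$
R^2|w(R\bn)|^2=-R^2\int_R^\infty\partial_r|w(r\bn)|^2\,dr\le\int_R^\infty\big(|w|^2+|\nabla w|^2\big)(r\bn)\,r^2dr .
$$
After integration over $\bn$ this inequality extends by density to all $w\in W^{1,2}$. Applying it to $w_t$ and integrating over $t$, we obtain
$$
\|R\,w_t(R\bn)\|_I^2\le\int_I\int_{x>R}\big(|w_t|^2+|\nabla w_t|^2\big)\,d^3x\,dt .
$$
The integrand on the right is integrable over all of $I\times\R^3$ by Lemma \ref{cook}, because $\int_1^\infty t^{-6/5}dt<\infty$. So the right side tends to zero as $R\to\infty$. Together with Lemma \ref{free} this shows that
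$$
\|iR\psi_t(R\bn)-u_R\|_I\to0 .
$$
Now apply Lemma \ref{flux} to $a_R=iR\psi_t(R\bn)$. Since $\bJ(a_R)=R^2\bj(R\bn,t)$, the result is (\ref{fas}).\hfill$\square$

\section{Appendix}

\subsection{Proof of Lemma \ref{arrival}}\label{app1}

Multiply $g$ in (\ref{u}) by a scalar cutoff $\rho\in C_c^\infty((m,\infty))$. This preserves (\ref{Pg}). By Plancherel's theorem it changes $\|u_R-z_R\|_\R$ by at most the $L^2$ norm of $(1-\rho)g$, which is independent of $R$ and can be made arbitrarily small. We may therefore assume that $g$ vanishes for $E$ outside a compact subinterval of $(m,\infty)$. On that interval $\tau$ is smooth and ranges over a compact interval $K\subset(1,\infty)$.

We omit the argument $\bn$; all bounds are uniform in it. For $s\in\R$ and $\tau\in K$ let
$$
Q(s,\tau):=\frac{P(\tau)-P(s)}{\tau-s},\qquad Q(\tau,\tau):=P'(\tau).
$$
Then
\begin{equation}\label{Q}
|Q|+|\partial_\tau Q|\le\frac C{1+|s|}.
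\end{equation}
To see this, take a compact interval $K'\subset(1,\infty)$ whose interior contains $K$. For $s\in K'$ the function $Q=\int_0^1P'(s+\lambda(\tau-s))\,d\lambda$ is smooth on $K'\times K$. For $s\notin K'$ use $|\tau-s|\ge c(1+|s|)$ and $|P(s)|\le1$. No derivative in $s$ is taken, so the jump of $P$ at $s=1$ does no harm.

Now put $s=t/R$. By (\ref{Pg}) and $dk/dE=\tau$,
$$
(1-P(s))\,g=(\tau-s)\,Q\,g,\qquad(\tau-s)\,e^{i(kR-Et)}=\frac1{iR}\,\partial_Ee^{i(kR-Et)} .
$$
Integrating by parts in (\ref{u}) and using (\ref{Q}), we find
$$
|u_R-z_R|\le\frac1{|R|}\int_m^\infty\big|\partial_E\big(Q(s,\tau)\,g\big)\big|\,dE\le\frac C{|R|+|t|}.
$$
Hence $\|u_R-z_R\|_\R^2\le C/|R|\to0$.\hfill$\square$

\subsection{Proof of (\ref{radial})}\label{app2}

Let $B=s^{-1}\bal\cdot\bn+\sqrt{1-s^{-2}}\,\beta$. This matrix is Hermitian, and the anticommutation relations give $B^2=1$ and $\alpha_lB+B\alpha_l=2n_l/s$. So $P=\frac12(1+B)$ is an orthogonal projection. If $Pz=z$, then $Bz=z$ and
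$$
2\langle z,\alpha_lz\rangle=\langle z,(\alpha_lB+B\alpha_l)z\rangle=2s^{-1}n_l\,|z|^2 ,
$$
as claimed.\hfill$\square$

\subsection{Proof of (\ref{high})}\label{app3}

In polar coordinates,
$$
h_t^\delta(\bx)=(2\pi)^{-3/2}\int_{S^2}\int_\delta^\infty e^{-iEt}\,b(k)\,k^2dk\,d\Omega,\qquad b(k):=e^{ik\bn\cdot\bx}\chi(k/\delta)\,\widehat h(k\bn).
$$
We have $|\partial_k^j[\chi(k/\delta)]|\le Ck^{-j}$ uniformly in $\delta$. With (\ref{hbound}) and the product rule this gives
\begin{equation}\label{b}
|b^{(j)}(k)|\le C\langle x\rangle^2\,k^{-j}\langle k\rangle^{-2},\qquad j=0,1,2 .
\end{equation}
Insert $e^{-iEt}=\frac{iE}{tk}\,\partial_ke^{-iEt}$ and integrate by parts, twice. The boundary terms vanish, at $k=\delta$ because of $\chi$ and at infinity by (\ref{b}). The result is
$$
\int_\delta^\infty e^{-iEt}\,b\,k^2dk=-\frac1{t^2}\int_\delta^\infty e^{-iEt}\,\partial_k\Big(\frac Ek\,\partial_k(kEb)\Big)dk ,
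$$
where
$$
\partial_k\Big(\frac Ek\,\partial_k(kEb)\Big)=E^2b''+\Big(4k+\frac{m^2}k\Big)b'+\Big(2-\frac{m^2}{k^2}\Big)b .
$$
The coefficient of $b^{(j)}$ is bounded by $C\langle k\rangle^2k^{j-2}$. By (\ref{b}) the whole expression is therefore bounded by $C\langle x\rangle^2k^{-2}$. Since $\int_\delta^\infty k^{-2}dk=1/\delta$, this proves (\ref{high}).\hfill$\square$

\end{document}
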